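\documentclass[aps,prl,reprint,amsfonts,amssymb,amsmath]{revtex4-1}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Fl}{\mathcal{F}}
\newcommand{\Rad}{\mathcal{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tw}{\tilde\omega}

\begin{document}

\title{Sharp limits on energy extraction from Kerr-Newman black holes
by a heavy photon field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Photons made massive by a plasma have been proposed as a way to turn the
rotational energy of a Kerr-Newman black hole (BH) into a Gamma-Ray Burst
(GRB). We determine how much energy such a Proca test field can extract
when its mass near the hole, $\mu$, is large compared with $1/M$. The
results hold for every non-extremal spin and charge, all polarizations, and
any smooth, stationary, axisymmetric mass profile. We prove that the field
energy stays below a $\mu$-independent multiple of its initial value for a
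time exponentially long in $\mu M$. For waves driven from outside, the ratio
of extracted power to stored energy is at most
$M^{-1}\exp[-(2\pi/\sqrt3-o(1))\mu M]$, and the constant $2\pi/\sqrt3$ is
optimal. For a uniform mass we obtain the exact exponent at each spin and
charge. It diverges as the spin tends to zero.
\end{abstract}

\maketitle

The brightest Gamma-Ray Bursts (GRBs) have isotropic energies of order
$10^{54}$~erg, comparable to the rotational energy of a stellar black hole
(BH). Tamburini, De~Laurentis, Amati and Thid\'e~\cite{TDAT} proposed that
this energy is tapped by photons that acquire a Proca mass $\mu$ in the
plasma around a Kerr-Newman BH of mass $M$, charge $Q$ and rotation
parameter $a$. They estimated yields up to $10^{54}$~erg, with little
dependence on $a$, but gave no extraction rate.

Light vector fields are by now well understood. The Proca equation
separates on Kerr and Kerr-Newman spacetimes~\cite{FKKS,Cayuso}, and growth
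rates and amplification factors have been
computed~\cite{BLT,FKKS,Cayuso,Calza}. For $\mu M\lesssim1$, numerical work
shows that superradiance can remove about $10\%$ of the BH
mass~\cite{EP,HRS}.

A GRB plasma is in the opposite regime. For $M=3M_\odot$, the plasma
frequency at electron density $n_e$ gives
$\mu M\simeq0.8\,(n_e/\mathrm{cm}^{-3})^{1/2}$. The mass also varies with
position, which in general destroys separability. The known results here
are WKB growth rates for individual bound states of a scalar of uniform
mass~\cite{ZE,AD,Hod}, and simulations of particular
profiles~\cite{DB,Wang}. These do not bound the energy of a general
solution. Nor can a bound be expected for all times, since massive fields
have growing modes, as was proved for scalars in Ref.~\onlinecite{SR}.

We find that a heavy photon field cannot multiply its energy by more than a
fixed factor before an exponentially long time has passed, and we compute
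the optimal exponent of its extraction efficiency. The main tool is the
number of quanta, that is, energy divided by local frequency, which is the
wave action of Ref.~\onlinecite{BG}. We show that it is conserved up to
tunneling and small boundary terms. Energy currents adapted to frequency,
and the use of the potential barrier at superradiant frequencies, come from
work on the massless wave equation~\cite{DR,DRSR,DHRT,SRT}. The tunneling
estimates follow Agmon's method~\cite{Agmon}.

We use geometric units with $M=1$ and assume $a>0$, $a^2+Q^2<1$. The metric
is
\begin{multline}
 ds^2=-\frac{\Delta}{\rho^2}(dt-a\sin^2\theta\,d\varphi)^2
 +\frac{\rho^2}{\Delta}dr^2+\rho^2d\theta^2\\
 +\frac{\sin^2\theta}{\rho^2}\big[a\,dt-(r^2+a^2)d\varphi\big]^2,
\end{multline}
with $\rho^2=r^2+a^2\cos^2\theta$ and $\Delta=r^2-2r+a^2+Q^2$. The horizon
$r=r_+$ has angular velocity $\Omega=a/(r_+^2+a^2)$, generator
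$\chi=\partial_t+\Omega\partial_\varphi$ and surface gravity $\kappa>0$.
Note that $a\Omega<1/2$. The advanced time is $v=t+r_*$, with
$dr_*=(r^2+a^2)dr/\Delta$.

Fix a radius $R>2$. The local photon mass is $\mu p(r,\theta)$, where $p$ is
positive and smooth, also on the horizon and the axis, and $p\ge1$ for
$r\le R$. The plasma may thin out arbitrarily beyond $R$. The photon is a
complex test field obeying
\begin{equation}\label{proca}
 \nabla_aF^{ab}=\mu^2p^2A^b,\qquad F=dA .
\end{equation}
The coupling to the curvature scalar used in Ref.~\onlinecite{TDAT} drops
out, because that scalar vanishes here. The stress tensor
\begin{multline}
 T_{ab}=\re\big(F_{ac}\bar F_b{}^c+\mu^2p^2A_a\bar A_b\big)\\
 -g_{ab}\big(\tfrac14F_{cd}\bar F^{cd}+\tfrac12\mu^2p^2A_c\bar A^c\big)
\end{multline}
obeys the dominant energy condition (DEC) for any pair $(A,F)$. On
solutions, $\nabla^aT_{ab}=T^c{}_c\nabla_b\ln p$.

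Let $\oint$ denote integration over a sphere with measure
$\rho^2\sin\theta\,d\theta\,d\varphi$. For a vector $X$ in the span of
$\partial_t$ and $\partial_\varphi$, the energy per unit radius and the
inward flux are $e_X=-\oint T^t{}_bX^b$ and $\Fl_X=\oint T^r{}_bX^b$. If $X$
has constant coefficients, then
\begin{gather}
 \partial_te_X=\partial_r\Fl_X,\label{cons}\\
 \Fl_X=\re\oint\bar F^{rc}\mathcal L_XA_c
   -\partial_t\re\oint\bar F^{rt}A_bX^b.\label{flux}
\end{gather}
The second identity follows by inserting
$X^bF_{bc}=\mathcal L_XA_c-\nabla_c(A_bX^b)$ and using Eq.~\eqref{proca}. It
also holds in ingoing coordinates, with $v$ in place of $t$.

Choose a timelike vector $N=\partial_t+\zeta(r)\partial_\varphi$ on $r>r_+$,
with $\zeta$ smooth, $0\le\zeta\le\Omega$, $\zeta=\Omega$ for $r\le r_1$ and
$\zeta=0$ for $r\ge r_2$, where $r_+<r_1<r_2<R$. It exists by convex
interpolation, because $\zeta=a/(r^2+a^2)$ gives a timelike vector
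everywhere, $\chi$ is timelike just outside the horizon, and $\partial_t$ is
timelike for $r>2$. Put
\begin{equation}
 e=e_N\ge0,\qquad E(t)=\int_{r_+}^\infty e\,dr .
\end{equation}
The ordinary energy present outside $r_2$, which is the energy available to
a burst, is at most $E(t)$.

Below, $C$ and $c$ are positive constants that may change from line to line.
They may depend on $a,Q,R,p,\zeta$ and on auxiliary small parameters, but
not on $\mu$, the frequencies or the solution.

Our first result is that \emph{for every $\mu>0$, every smooth solution with
initial data compactly supported in $r>r_+$ satisfies}
\begin{equation}\label{main1}
 E(t)\le C\,E(0)\exp\big(C\e^{-c\mu}\,t\big),\qquad t\ge0 .
\end{equation}

The second result concerns a field driven from outside $r=R$ by arbitrary
sources or reflectors. By a \emph{superradiant wave} we mean a solution in
$r_+\le r\le R$, smooth at the future horizon and proportional to
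$\e^{-i\tw t+im\varphi}$, where
\[
 \tw=\omega+i\gamma,\qquad 0\le\omega\le m\Omega,\qquad\gamma>0 .
\]
Thus $1/\gamma$ is the time over which the wave is switched on. Let
$P=-\Fl_{\partial_t}$ be the power leaving the horizon at $v=0$, and let
$U(s)=\int_{r_+}^se\,dr$ be the energy inside radius $s$ at $t=0$. Define
\begin{gather}
 K=(r^2+a^2)\omega-am,\qquad
 \ell=\inf_\theta\Big|\frac{m}{\sin\theta}-a\omega\sin\theta\Big|,\nonumber\\
 V=\Delta(\mu^2r^2+\ell^2)-K^2,\qquad
 I_R=\int_{r_+}^R\frac{\sqrt{V_+}}{\Delta}\,dr,\nonumber\\
 S_R=\frac2\mu\,\inf_{0\le\omega\le m\Omega}I_R ,\label{S}
\end{gather}
where $V_+=\max(V,0)$ and the infimum is over real $\omega$ and $m$. In this
band $\ell=m-a\omega$. By homogeneity, $S_R$ depends only on $a$, $Q$ and
$R$.

\emph{For every $\eps>0$ there is $c>0$ such that, for all large $\mu$ and
$\e^{-c\mu}\le\gamma\le1$, every superradiant wave obeys}
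\begin{equation}\label{main2}
 |P|\le\e^{-(S_R-\eps)\mu}\,U(R).
\end{equation}
\emph{If $p\equiv1$, then for each such $\mu$ and $\gamma$ some superradiant
wave has}
\begin{equation}\label{main3}
 P\ge\e^{-(S_\infty+\eps)\mu}\,U(R)>0 .
\end{equation}
\emph{Moreover, $S_R$ increases to $S_\infty$ as $R\to\infty$.} Hence
$S_\infty(a,Q)$ is the exact exponent for a uniform mass and distant sources.

The third result bounds the exponent. \emph{For all spins and charges,}
\begin{equation}\label{main4}
 S_R\ge\frac{2\pi}{\sqrt3}\ \ (R\ge10),\qquad
 S_\infty\ge2\pi(2-\sqrt3)\frac{r_+^2}{a},
\end{equation}
\emph{and $S_\infty\to2\pi/\sqrt3$ when $Q=0$ and $a\to1$.}

The proofs start from a tunneling estimate. The divergence of
Eq.~\eqref{proca} gives $\nabla_aA^a=-2A^a\nabla_a\ln p$, and so
\begin{equation}\label{wave}
 (\Box-\mu^2p^2)A_b+2\nabla_b(A^a\nabla_a\ln p)-R_{ab}A^a=0 .
\end{equation}
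Use the Cartesian coordinates $(x_1,x_2,x_3)$ built from
$(r,\theta,\varphi)$. Equation~\eqref{wave} is then a system of scalar
Klein-Gordon equations, coupled by terms of order at most one with
$\mu$-independent coefficients. If $A\propto\e^{-i\tw t+im\varphi}$, each
component $u=A_t,A_3,A_1\pm iA_2$ has an azimuthal number
$m'\in\{m,m\pm1\}$. On it, $\rho^2(\mu^2p^2-\Box)$ acts as
$-\partial_r\Delta\partial_r
-\frac1{\sin\theta}\partial_\theta\sin\theta\,\partial_\theta+W$, where
\begin{multline*}
 W=\rho^2\mu^2p^2+\Big(\frac{m'}{\sin\theta}-a\tw\sin\theta\Big)^2\\
 -\big[(r^2+a^2)\tw-am'\big]^2/\Delta .
\end{multline*}
Let $\omega$ be any real number, $0\le\gamma\le1$ and
$\Lambda=(\omega^2+m^2+\mu^2)^{1/2}$. Since $\ell$ is continuous and
homogeneous in $(\omega,m)$, on compact subsets of $(r_+,R]$ we have
\begin{equation}\label{W}
 \re W\ge\frac V\Delta-o(\Lambda^2),\qquad
 \re W\ge\frac{m'^2}{\sin^2\theta}-C\Lambda^2 .
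\end{equation}

Let $\vartheta(r)$ be a cutoff supported in such a subset, with
$|\vartheta'|\le C$. Let $\psi(r)$ be a Lipschitz function with
$V-\Delta^2\psi'^2\ge c\Lambda^2$ on the support of $\vartheta$. If $A$ solves
Eq.~\eqref{wave} with a source $j$, then for large $\mu$
\begin{multline}\label{agmon}
 \int\vartheta^2\e^{2\psi}\big(\|\partial A\|^2+\Lambda^2\|A\|^2\big)dr\\
 \le C\Lambda\int_{\vartheta'\ne0}\e^{2\psi}\|A\|^2dr
 +\frac{C}{\Lambda^2}\int\vartheta^2\e^{2\psi}\|j\|^2dr ,
\end{multline}
where $\|\cdot\|$ is the $L^2$ norm of the components on a sphere. To see
this, multiply the equation for $u$ by $\vartheta^2\e^{2\psi}\bar u$, integrate
and take the real part. The radial term gives
$\Delta|\partial_r(\vartheta\e^\psi u)|^2
-\Delta[(\vartheta\e^\psi)']^2|u|^2$. A convex combination of the
bounds~\eqref{W} gives
$\re W-\Delta\psi'^2\ge c(\Lambda^2+m'^2/\sin^2\theta)$. After summing over
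components, the coupling terms are $O(1/\Lambda)$ times the left side of
Eq.~\eqref{agmon} and are absorbed.

We next construct the current that counts quanta. Let
$y=(\omega-m\zeta(r))/\Lambda$ be the normalized frequency measured by $N$.
If $y=0$ at a point of $[r_1,r_2]$, then at that point
\[
 V=\Delta\mu^2r^2-m^2r^2\,g(N,N)\big|_{\theta=\pi/2}\ge c\Lambda^2 .
\]
By compactness there is a fixed $\delta>0$ such that $V\ge c\Lambda^2$ within
distance $\delta$ of the set
\[
 B=\{r\in[r_1,r_2]:|y|\le\delta\}.
\]
So the local frequency can change sign only inside a barrier.

Let $G(y)$ be smooth and positive, with $G=1/|y|$ for $|y|\ge\delta$. Since
$|y|\le2$, we have $c\le G\le C$. Put $Y=m\partial_t+\omega\partial_\varphi$.
From $mN=Y-\Lambda y\,\partial_\varphi$ we obtain
\begin{equation}\label{key}
 \partial_r(GN)=\zeta'\Big[(yG)_y\,\partial_\varphi-\frac{G_y}{\Lambda}Y\Big],
\end{equation}
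where the subscript $y$ denotes a derivative. The first term is supported in
$B$, where Eq.~\eqref{agmon} applies. The second is along $Y$, which
annihilates a wave of real frequency $\omega$ and therefore carries no flux,
by Eq.~\eqref{flux}.

We now prove Eq.~\eqref{main1}. Different $m$ contribute additively to $E$,
so we fix $m$. Equation~\eqref{cons} and the DEC give
\begin{equation}\label{crude}
 |\dot E|=\Big|\int\zeta'\Fl_{\partial_\varphi}dr\Big|\le CE ,
\end{equation}
which settles bounded $\mu$ and bounded times. For $t_1>2$, let $h(t)$ be a
smooth cutoff that rises from $0$ to $1$ on $[0,1]$ and falls to $0$ on
$[t_1-1,t_1]$. We choose it so that $hh'=\beta_0^2-\beta_1^2$, where
$\beta_0,\beta_1$ are smooth bumps of fixed shape on these two intervals.
Write $\Psi=(A,F)$ and $\Psi_h=\int\e^{i\omega t}h\Psi\,dt$. These
transforms have compact support in $r>r_+$, by finite propagation speed.

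Equations~\eqref{cons} and \eqref{flux} hold in polarized form for any two
solutions, in particular for two time translates of $\Psi$. Hence
$-2\re e_X(\Psi_h,\Psi_{h'})=\partial_r\Fl_X(\Psi_h)$ for constant $X$.
Taking the combination $GN$ and integrating by parts in $r$, we get
\begin{multline}\label{id}
 2\re\int G\,e(\Psi_h,\Psi_{h'})\,dr\\
 =\int\zeta'\Big[(yG)_y\Fl_{\partial_\varphi}(\Psi_h)
 -\frac{G_y}{\Lambda}\Fl_Y(\Psi_h)\Big]dr .
\end{multline}
We integrate this over $\omega$ and estimate its three terms. Let $\bar E$ be
the maximum of $E$ on $[0,t_1]$.

Each of the factors $w=G$, $mG_y/\Lambda$, $\omega G_y/\Lambda$ is a smooth
function of the unit vector $(\omega,m,\mu)/\Lambda$. Thus
$|\partial_\omega^kw|\le C(m^2+\mu^2)^{1/2}\Lambda^{-k-1}$ for $k\ge1$. The
cases $k=1,3$ show that the time kernel $\check w$ of $w$ obeys
\begin{equation}\label{kernel}
 |t\,\check w(t)|\le\frac{C}{1+\mu^2t^2},
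\end{equation}
uniformly in $r$ and $m$.

The left side of Eq.~\eqref{id} becomes an integral of
$\check G(t-s)\,h(s)h'(t)\,e(\Psi(s),\Psi(t))$. Replace $h(s)h'(t)$ by
$\beta_0(s)\beta_0(t)-\beta_1(s)\beta_1(t)$. The difference is smooth, is
$O(|t-s|)$, and vanishes unless $t$ lies in the two unit intervals. By
Eq.~\eqref{kernel}, the error is at most $C\bar E/\mu$. The new expression is
a multiple of $\int G[e(\Psi_{\beta_0})-e(\Psi_{\beta_1})]\,dr\,d\omega$. By
Plancherel's theorem and Eq.~\eqref{crude}, it is at most $CE(0)-cE(t_1)$.

For the term with $Y$, note that $(\mathcal L_YA)_h=-mA_{h'}$.
Equation~\eqref{flux} then gives
\begin{multline*}
 \Fl_Y(\Psi_h)=\re\oint\big[-m\bar F_h^{rc}A_{h'c}\\
 +(\bar F_{h'}^{rt}A_{hb}+\bar F_h^{rt}A_{h'b})Y^b\big].
\end{multline*}
Every product contains one factor $h'$. It also contains one $F$ and one $A$,
and $\|F\|^2+\mu^2\|A\|^2\le Ce$ on compact subsets of $(r_+,R]$. We use
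Plancherel's theorem for the part of $h\Psi$ within unit time of the support
of $h'$, and Eq.~\eqref{kernel} for the rest. This term is therefore at most
$C\bar E/\mu$ in modulus.

For the remaining term, $A_h$ solves Eq.~\eqref{wave} with a source
$\|j\|\le C(\Lambda\|A_{h'}\|+\|A_{h''}\|)$, because $[\Box,h]$ involves only
$t$ and $\varphi$ derivatives. Also $F_h=dA_h-dt\wedge A_{h'}$. Apply
Eq.~\eqref{agmon} with $\psi=-c\Lambda\operatorname{dist}(r,B)$, and with
$\vartheta$ falling from $1$ to $0$ between distances $\delta/2$ and $\delta$
from $B$. This gives
\[
 \int_Be(\Psi_h)\le C\!\int_{r_1-\delta}^{r_2+\delta}\!\!
 \big(\e^{-c\mu}\|A_h\|^2+\|A_{h'}\|^2+\|A_{h''}\|^2\big).
\]
Since $|\Fl_{\partial_\varphi}|\le Ce$ on $B$, the three estimates combine to
\[
 E(t_1)\le CE(0)+\frac C\mu\bar E+C\e^{-c\mu}\int_0^{t_1}E\,dt .
\]
The right side increases with $t_1$, so it also bounds $\bar E$. For large
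$\mu$ the middle term is absorbed, and Gronwall's inequality gives
Eq.~\eqref{main1}.

The proof of Eq.~\eqref{main2} has three steps. The first shows that a wave
cannot hold much more energy inside a sphere than it has near that sphere.
For fixed $r_+<s<s+\eta\le R$, large $\mu$ and $\gamma\ge\e^{-c\mu}$, we claim
\begin{equation}\label{fill}
 \gamma\,U(s)\le C\,[U(s+\eta)-U(s)] .
\end{equation}
Here Eq.~\eqref{cons} reads $2\gamma e_X=\partial_r\Fl_X$. We use the vector
$\vartheta GN$, with $\vartheta=1$ for $r\le s$ and $\vartheta=0$ for
$r\ge s+\eta/2$. At fixed $t$ we have $\Fl_\chi=O(\e^{2\gamma r_*})$ as
$r\to r_+$, so $U$ is finite and there is no horizon term. Thus
\begin{multline*}
 2\gamma\int\vartheta Ge\,dr=-\int\vartheta'G\Fl_N\,dr\\
 -\int\vartheta\zeta'\Big[(yG)_y\Fl_{\partial_\varphi}
 -\frac{G_y}{\Lambda}\Fl_Y\Big]dr .
\end{multline*}
The first integral on the right is bounded by the right side of
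Eq.~\eqref{fill}. Since $\mathcal L_YA=m\gamma A$, Eq.~\eqref{flux} gives
\begin{equation}\label{FY}
 |\Fl_Y|\le C\gamma\Lambda\,\|F\|\,\|A\| .
\end{equation}
The $Y$ term is therefore $O(1/\mu)$ times the left side. By
Eq.~\eqref{agmon} with $j=0$, the term supported in $B$ is at most
$C\e^{-2c\mu}U(s+\eta)$ for some $c>0$. Absorbing both proves
Eq.~\eqref{fill}.

The second step crosses a barrier. Suppose that
$V\ge\Lambda^2(\Delta^2k^2+c)$ on $[s,s']\subset(r_+,R)$, where $k(r)>0$ is
continuous, and put $d=\int_s^{s'}k\,dr$. In Eq.~\eqref{agmon}, let
$\vartheta$ rise on $[s,s+\eta]$ and fall on $[s'-\eta,s']$. Let $\psi$ vanish
on $[s+2\eta,s+3\eta]$ and decrease at the rate $\Lambda k$ on both sides.
Together with Eq.~\eqref{fill}, this gives
\[
 \gamma U(s+2\eta)\le C\e^{-c\Lambda}U(s+\eta)
 +C\e^{-2\Lambda(d-5\eta\max k)}U(s').
\]
If $\gamma\ge\e^{-c\mu/2}$, the first term is absorbed. So for any $d'<d$, a
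small enough $\eta$ gives
\begin{equation}\label{cross}
 U(s)\le C\gamma^{-1}\e^{-2\Lambda d'}U(s') .
\end{equation}

The third step bounds the power by the energy near the horizon,
\begin{equation}\label{red}
 |P|\le C\,U(s)\qquad\text{for each fixed }s>r_+ .
\end{equation}
We use the red-shift vector of Dafermos and Rodnianski~\cite{DRlect}. Let
$n$ be the null normal to the horizon spheres with $g(n,\chi)=-1$, and let
$b_1,b_2$ be orthonormal tangents to the spheres. Extend $n$, invariantly
under both symmetries, so that $\nabla_nn=-C_1(n+\chi)$ on the horizon. There
\begin{multline*}
 \nabla_a\big[T^{ab}(n+\chi)_b\big]=\kappa T(n,n)\\
 +C_1\big[T(n,\chi)+T(\chi,\chi)\big]+\dots
\end{multline*}
The omitted terms, which include $T^c{}_c\,n(\ln p)$, are multiples of
$T(n,\chi)$, $T(n,b_i)$ and $T(b_i,b_j)$ with coefficients independent of
$C_1$. The DEC for the null vectors $n$ and
$\eta n+\chi/\eta\pm\sqrt2\,b_i$ bounds them by
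$C\eta T(n,n)+C\eta^{-2}[T(n,\chi)+T(\chi,\chi)]$, with $C$ independent of
$\eta\in(0,1)$.

For small $\eta$ and then large $C_1$, the divergence thus dominates all
components of $T$. It remains nonnegative in a thin layer outside the
horizon. We cut off $n+\chi$ within this layer and apply the divergence
theorem between the spacelike slices $v-r=\text{const}$. The energy on these
slices is positive and increasing, so the horizon integral of
$T(n+\chi,\chi)$ is at most $CU(s)$. By the DEC this integral bounds $|P|$,
and Eq.~\eqref{red} follows.

To combine the steps, note that the unit vectors $(\omega,m,\mu)/\Lambda$ with
$0\le\omega\le m\Omega$ and $\mu\ge0$ form a compact set. On it
\begin{equation}\label{r0}
 K=a\ell\,(r^2/r_0^2-1),\qquad r_0^2=a\ell/\omega\ge r_+^2 ,
\end{equation}
with $r_0=\infty$ if $\omega=0$. At points with $\mu=0$ we have $I_R>0$.
Indeed $V>0$ just outside $r_0$ if $r_0<R$, and $V>0$ on $(2,R)$ otherwise,
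since $\Delta>a^2$ there. Hence $2I_R>(S_R-\eps)\mu$ at every point of the
set.

At each point we can then choose finitely many disjoint barriers $[s,s']$,
with functions $k$, such that $2\Lambda\sum d'\ge(S_R-\eps)\mu+c\Lambda$. The
same choice works in a neighborhood, and finitely many neighborhoods cover
the set. We apply Eq.~\eqref{red}, and then Eq.~\eqref{cross} to each barrier
in turn, using that $U$ is increasing. For $\gamma\ge\e^{-c'\mu}$ with $c'$
small, the spare factor $\e^{-c\Lambda}$ absorbs the powers of $C/\gamma$.
This proves Eq.~\eqref{main2}. The functions $I_R/\mu$ are lower
semicontinuous on the same compact set and increase with $R$, so their
minima converge and $S_R\uparrow S_\infty$.

The waves that attain Eq.~\eqref{main3} come from the separation of
variables of Refs.~\onlinecite{FKKS,Cayuso}, which states the following. Let
$\Pi$ be the principal two-form of the metric. It is smooth at the horizon
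and has eigenvalues $\pm r$, along the principal null directions, and
$\pm ia\cos\theta$. For $p\equiv1$, the field $A=(g+i\nu\Pi)^{-1}dZ$, with
$Z=\Rad(r)\Theta(\theta)\e^{-i\tw t+im\varphi}$, solves Eq.~\eqref{proca} if
\begin{widetext}
\begin{subequations}
\begin{gather}
 q_r\Big(\frac{\Delta}{q_r}\Rad'\Big)'
 +\Big[\frac{\tilde K^2}{\Delta}-\mu^2r^2-\frac{\mu^2}{\nu^2}
 +\frac{2-q_r}{q_r}\frac\sigma\nu\Big]\Rad=0,\label{rad}\\
 -\frac{q_\theta}{\sin\theta}\Big(\frac{\sin\theta}{q_\theta}\Theta'\Big)'
 +\Big[\Big(\frac{m}{\sin\theta}-a\tw\sin\theta\Big)^2+\mu^2a^2\cos^2\theta
 +\frac{2-q_\theta}{q_\theta}\frac\sigma\nu\Big]\Theta
 =\frac{\mu^2}{\nu^2}\Theta,\label{ang}
\end{gather}
\end{subequations}
\end{widetext}
where $q_r=1+\nu^2r^2$, $q_\theta=1-\nu^2a^2\cos^2\theta$,
$\tilde K=(r^2+a^2)\tw-am$ and $\sigma=a\nu^2(m-a\tw)+\tw$.

Since $I_\infty=\infty$ for $\omega<\mu$, the minimum $S_\infty$ is attained
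with $\omega\ge\mu$. By continuity of $I_{R+1}$, we can let $\mu\to\infty$
with $m$ an integer and with $\omega/\mu$, $m/\mu$ tending to limits at which
\[
 \mu<\omega<m\Omega,\qquad 2I_{R+1}<(S_\infty+\eps/2)\mu .
\]
Then $\ell>a\omega>a\mu$. So $q_\theta$ and $q_r$ stay away from zero for
$\nu$ in a small fixed complex disk about $\mu/\ell$.

The operator in Eq.~\eqref{ang} is $H_0+H_1$ plus a constant
$\ell^2+O(\mu)$. Here
\[
 H_0=-\frac{\partial_\theta\sin\theta\,\partial_\theta}{\sin\theta}
 +\Big[\frac{m^2}{\sin^2\theta}-a^2(\omega^2-\mu^2)\Big]\cos^2\theta
\]
and $H_1=O(\cos\theta)\partial_\theta+O(\mu\cos^2\theta)$. The potential in
$H_0$ is at least $\frac34m^2\cos^2\theta$, so
$|\langle\Theta,H_1\Theta\rangle|\le C\mu^{-1}\langle\Theta,H_0\Theta\rangle$.
By the harmonic approximation at a unique nondegenerate
minimum~\cite{Simon}, the two lowest eigenvalues of $H_0$ are asymptotic to
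$1$ and $3$ times $[m^2-a^2(\omega^2-\mu^2)]^{1/2}$. Perturbation theory for
quadratic forms~\cite{Kato} then gives a simple eigenvalue
$\lambda(\nu)=\ell^2+O(\mu)$ of the full operator, analytic in the disk. By
Rouch\'e's theorem, $\nu^2\lambda(\nu)=\mu^2$ has a root there. This solves
Eq.~\eqref{ang}. By elliptic regularity, the normalized function
$\Theta\e^{im\varphi}$ is smooth on the sphere, with first and second
derivatives of norm $O(\mu)$ and $O(\mu^2)$.

In Eq.~\eqref{rad}, put $\Rad=f\exp(-i\int\tilde K\,dr/\Delta)$. The wave is
smooth at the future horizon if $f$ is smooth at $r_+$. The equation becomes
\[
 \Delta f''+(\Delta'-2i\tilde K-\Delta q_r'/q_r)f'+O(\mu^2)f=0 .
\]
Since $|K(r_+)|\ge c\mu$, there is an analytic solution with $f=1$,
$f'=O(\mu)$ and $f''=O(\mu^2)$ at $r_+$.

On the horizon, therefore, $\|A\|=O(\mu)$ and $\|F\|=O(\mu^2)$ in ingoing
coordinates, and Eq.~\eqref{FY} gives $\Fl_Y=O(\mu^4)$. The generator $\chi$
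is a principal null direction there, so
$A_b\chi^b=\chi(Z)/(1\pm i\nu r_+)$. Thus
$\Fl_\chi\ge c\mu^2\|A_b\chi^b\|^2\ge c\mu^4$. From
$\Omega Y=(m\Omega-\omega)\partial_t+\omega\chi$ we find
\begin{equation}\label{Plow}
 P=\frac{\omega\Fl_\chi-\Omega\Fl_Y}{m\Omega-\omega}\ge c\mu^4 .
\end{equation}

It remains to bound the growth of this wave outward. On $[r_+,r_++\eta]$,
where $|K|\ge c\mu$, the functions $z_1=\Delta f'$ and
$z_2=\Delta f'-2i\tilde Kf$ obey
\[
 z_1'=\frac{2i\tilde K}{\Delta}z_1+O(\mu|z|),\qquad z_2'=O(\mu|z|).
\]
Since $\re(i\tilde K)<0$, we get $|z|\le C\mu\e^{C\eta\mu}$, with $C$
independent of $\eta$. On $[r_++\eta,R+1]$ we have
$(\Delta\partial_r)^2\Rad=[V+O(\mu)]\Rad+O(\Delta\Rad')$. With
$k=(V^2+\eta^2\mu^4)^{1/4}$ it follows that
\begin{multline*}
 \Delta\partial_r\ln\big(|\Delta\Rad'|^2+k^2|\Rad|^2\big)
 \le\frac{V+k^2}{k}+C\\ \le2\sqrt{V_+}+\sqrt\eta\,\mu+C .
\end{multline*}
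For small $\eta$ and large $\mu$, the energy in $[R,R+1]$ is then at most
$\exp(2I_{R+1}+\eps\mu/4)$. Equation~\eqref{fill}, applied with outer radius
$R+1$, bounds $U(R)$ by $C/\gamma$ times this energy. Together with
Eq.~\eqref{Plow}, this proves Eq.~\eqref{main3}.

We finally prove Eq.~\eqref{main4}. Set $\mu=1$, $x=r-1$ and $x_0=r_0-1$,
with $r_0$ finite for now. We compare $V$ with
$V_0=\Delta(1+\ell^2)-4\ell^2(x-x_0)^2$, and claim that $V\ge V_0$ wherever
$V_0>0$. With $\alpha=a(r+r_0)/(2r_0^2)$, Eq.~\eqref{r0} gives
\[
 V-V_0=\Delta(r^2-1)-4\ell^2(x-x_0)^2(\alpha^2-1).
\]
So it suffices to show $(1+\ell^2)(\alpha^2-1)\le r^2-1$. Note that $\alpha$
decreases with $r_0$, and that $V_0>0$ implies
$(x-x_0)^2\le x^2(1+\ell^2)/(4\ell^2)$. There are three cases.
\begin{itemize}
\item If $\ell^2\le1$, then $r_0\ge1$ gives $\alpha\le1+x/2$, and so
 $\alpha^2-1\le(r^2-1)/2$.
\item If $1\le\ell^2\le7$, then $x_0\ge x/4$. This gives $\alpha\le1+x/8$, and
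 so $\alpha^2-1\le(r^2-1)/8$.
\item If $\ell^2\ge7$, then $x_0\ge x/3$, which gives $\alpha\le1$.
\end{itemize}
The claim follows in each case.

The action of $V_0$ is elementary. Write $x=(r_+-1)\cosh\tau$, so that
$d\tau=dr/\sqrt\Delta$. With $s=2|x-x_0|/\sqrt\Delta$ we have
$V_0/\Delta=1+\ell^2-\ell^2s^2$. The condition $s\le2\tanh\tau_1$ reads
\[
 \cosh(\tau-\tau_1)\le\frac{x_0\cosh\tau_1}{r_+-1}\le\cosh(\tau+\tau_1).
\]
Since $x_0\ge r_+-1$, it defines an interval of length $2\tau_1$ in
$\tau\ge0$. The measure $d\tau$ therefore induces the measure
$4\,ds/(4-s^2)$. The set $s\le3/2$ lies in $x\le4x_0$. If $1+4x_0\le R$, we
conclude that
\[
 I_R\ge J(\ell)=\int_0^{3/2}\sqrt{(1+\ell^2-\ell^2s^2)_+}\;\frac{4\,ds}{4-s^2}.
\]
For $\ell^2\ge4/5$ the turning point lies within the range, and
\begin{equation}\label{J}
 J(\ell)=\pi\big(2\ell-\sqrt{3\ell^2-1}\big)\ge\frac{\pi}{\sqrt3},
\end{equation}
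because $(2\ell-1/\sqrt3)^2-(3\ell^2-1)=(\ell-2/\sqrt3)^2$. For
$\ell^2\le4/5$, $J$ is concave in $\ell^2$ and $J(0)=\ln7>\pi/\sqrt3$, so
again $J\ge\pi/\sqrt3$.

For $R\ge10$ this covers $r_0\le13/4$. If $13/4\le r_0\le\infty$, then
$K^2\le a^2\ell^2\le\Delta\ell^2$ on $[2,13/4]$. There $V\ge\Delta r^2$, so
\[
 I_R\ge\int_2^{13/4}\frac{r\,dr}{r-1}=\frac54+\ln\frac94>\frac{\pi}{\sqrt3}.
\]
This proves the first bound in Eq.~\eqref{main4}. For $R=\infty$ only
$\omega\ge1$ matters. Then $\ell\ge r_+^2/a>1$, and Eq.~\eqref{J} gives
$I_\infty\ge\pi(2-\sqrt3)\ell$, which is the second bound.

To see that the constant is optimal, take $Q=0$, $r_0=r_+$ and
$\ell=2/\sqrt3$, so that $\omega=a\ell/r_+^2$. Then
\[
 V/\Delta=r^2+\ell^2-\omega^2(r+r_+)^2\tanh^2(\tau/2).
\]
As $a\to1$ we have $\omega^2\to4/3$, and $V>0$ requires
$\tanh^2(\tau/2)\le4/5$. On this bounded range of $\tau$, $r\to1$ uniformly.
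Hence $I_\infty\to J(2/\sqrt3)=\pi/\sqrt3$, which completes the proofs.

At $\ell=1$, Eq.~\eqref{J} gives $2J=2\pi(2-\sqrt2)\simeq3.68$, the WKB
exponent of scalar bound states on a nearly extremal Kerr
BH~\cite{ZE,AD,Hod}. That value is not the limit of energy extraction.
Unbound waves with $\omega=2\mu/\sqrt3$ reach the smaller exponent
$2\pi/\sqrt3\simeq3.63$, and no charge, polarization or profile $p\ge1$ can
lower it further. Rotation is essential, since $S_\infty$ grows at least as
$1/a$ for slow spin.

These results constrain the GRB mechanism of Ref.~\onlinecite{TDAT}. A burst
of $100$~s from a $3M_\odot$ BH lasts about $7\times10^6M$. For any fixed
duration, the exponential in Eq.~\eqref{main1} tends to one as the plasma
density grows. The field can then deliver $10^{54}$~erg only if a fixed
fraction of that energy was in it from the start. We have not evaluated $C$,
$c$ or the threshold on $\mu$ numerically, and we do not claim that the rate
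in Eq.~\eqref{main1} is optimal.

The theorems give no suppression for $\mu M\lesssim1$. This range includes
the values $10^{-53}$--$10^{-51}$~g that Ref.~\onlinecite{TDAT} adopts as
lower bounds on the photon mass. For these, the known small-mass growth rate
of order $(\mu M)^7/M$~\cite{BLT,FKKS} already corresponds to $e$-folding
times of $10^{47}$~s or more. Our analysis also treats the photon as a linear
Proca test field on a non-extremal background. It does not cover the
dynamics of the plasma itself~\cite{Cann}, or extraction by currents along
magnetic field lines~\cite{BZ}.

\end{document}
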